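\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\def\R{\mathbb{R}}
\DeclareMathOperator{\dv}{div}

\title{Centered Hardy-Littlewood maximal function on hyperbolic spaces and harmonic $AN$ groups, $p\ge 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract.} We show that on every hyperbolic space and every harmonic $AN$ group, the $L^p$ norm of the centered Hardy-Littlewood maximal function is comparable to $p/(p-1)$, with universal constants. We also show that its weak type $(1,1)$ norm is $O(\ln n)$, where $n$ is the dimension.

\section{Introduction}

On a Riemannian manifold $X$ of dimension $n\ge2$, the centered Hardy-Littlewood maximal function is
\[
Mf(x)=\sup_{r>0}\frac1{|B(x,r)|}\int_{B(x,r)}|f|.
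\]
We are interested in how its norms depend on $n$ and on $p$. Write $p'=p/(p-1)$.

For $X=\R^n$, Stein \cite{S82} proved that $\|M\|_{L^p\to L^p}\le C_p$ for $p>1$, with $C_p$ independent of $n$. Ciccone and Wr\'obel \cite{CW} showed that, for fixed $p$, this norm tends to a limit between $\frac25p'$ and $p'$ as $n\to\infty$. At $p=1$, Stein and Str\"omberg \cite{SS} obtained the weak type bound $O(n)$. Spector and Stockdale \cite{SpSt} lowered it to $O(\sqrt n\ln n)$ by proving the bound $O(\ln n)$ for the heat maximal operator. The recent preprint \cite{LD} gives a dimension free weak type bound for the Euclidean heat maximal operator with $1\le t\le2$, and applies it to Euclidean ball averages.

We consider spaces of exponential volume growth. On noncompact symmetric spaces, $M$ is bounded on $L^p$ for $p>1$ by Clerc and Stein \cite{CS}, and is of weak type $(1,1)$ by Str\"omberg \cite{St}. Anker, Damek and Yacoub \cite{ADY} proved the same on harmonic $AN$ groups, also called Damek-Ricci spaces. Concerning the dimension, Li and Lohou\'e \cite{LL} obtained
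\begin{equation}\label{old1}
\|M\|_{L^1\to L^{1,\infty}}\le Cn\ln n
\end{equation}
on real hyperbolic spaces, by a method which extends to harmonic $AN$ groups (see \cite{Li}). Li \cite{Li} then proved
\begin{equation}\label{oldp}
\|M\|_{L^p\to L^p}\le C_p,\qquad 1<p<\infty,
\end{equation}
on real and complex hyperbolic spaces. In \cite[\S6]{Li} he conjectured that \eqref{oldp} holds uniformly over all harmonic $AN$ groups.

Our first result proves this conjecture, with the optimal dependence on $p$.

\begin{theo}\label{T1}
There are universal constants $c,C>0$ such that, on every real hyperbolic space and every harmonic $AN$ group,
\[
c\,\frac p{p-1}\le\|M\|_{L^p\to L^p}\le C\,\frac p{p-1},\qquad \forall\,1<p<\infty .
\]
\end{theo}

The second removes the factor $n$ from \eqref{old1}. Let $M^\epsilon$ be defined like $M$, with the supremum restricted to $r\ge\epsilon$.

\begin{theo}\label{T2}
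There is a universal constant $C$ such that, on every real hyperbolic space and every harmonic $AN$ group of dimension $n$,
\begin{align}
\|M\|_{L^1\to L^{1,\infty}}&\le C\ln n,\label{w1}\\
\|M^\epsilon\|_{L^1\to L^{1,\infty}}&\le C\ln(2/\epsilon),\qquad\forall\,0<\epsilon\le1.\label{w2}
\end{align}
\end{theo}

{\bf Remark.} 1. The theorems cover all noncompact symmetric spaces of rank one, including the quaternionic hyperbolic spaces. In \eqref{w2} the metric is normalized as in \eqref{area} below.

2. By \eqref{w2}, the part at infinity has a dimension free weak type $(1,1)$ bound. We have not been able to prove such a bound for $M$ itself, and we do not claim that \eqref{w1} is sharp.

\subsection{Main idea of the proofs}

Parametrize balls by $s=\ln|B(x,r)|$. The ball means $b(s,x)$ of $f\ge0$ then solve a damped wave equation
\[
b_{ss}+b_s=a(s)\Delta b,
\]
which is a form of the classical Darboux equation. The coefficient $a$ changes by a bounded factor on intervals of length $n$. Averages of $b$ over such intervals are controlled by the Green function and the maximal ergodic theorem, as in \cite{SS,LL,Li}. The problem is to control the oscillation of $b$ inside these intervals.

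We replace $b$ by a majorant $u$, obtained by smoothing in $s$, such that $|u_s|\le u/4$. Because of this inequality the energy method works with weights $\psi(u)$ that depend on the solution, as it does for the heat equation.

For $p>1$ we take $\psi(u)=u^{p-2}$. A second energy estimate then shows that the oscillations of $u$ at the scales $1,2,4,\dots,n$ are summable. For $p=1$ we take $\psi(u)=(1+u)^{-3/2}$. This controls roughly half a derivative in $s$ of a truncation of $u$, and each scale costs a constant. A similar count of dyadic scales produces the logarithm for the heat semigroup in \cite{SpSt}, where the tools are partial balayage and the Mellin transform.

\subsection{Organization of the paper}

Section \ref{S2} derives the equation for the ball means, and Section \ref{S3} proves the energy lemma. Section \ref{S4} treats the averages over intervals of length $n$. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S5} and \ref{S6}.

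\subsection{Notations}

The letters $c,C$ denote universal constants, and $F\lesssim G$ means $F\le CG$. We put $L=-\Delta$. The operators $\nabla$, $\dv$, $\Delta$ and the norms $\|\cdot\|_p$ refer to $x\in X$. Convolution is always in $s\in\R$, and $\iint$ is the integral over $\R\times X$.

\section{Recalls on harmonic $AN$ groups and ball means}\label{S2}

\subsection{Volume and spectral gap}

Let $X$ be a harmonic $AN$ group of dimension $n$, and let $m\le n-1$ be the dimension of the center of $N$. The case $m=0$ stands for the real hyperbolic space of curvature $-1/4$; rescaling the metric does not change the norms of $M$. We use the following facts, for which see \cite{DR,ADY}.

The volume density in geodesic polar coordinates is radial, and the spheres of radius $r$ have area
\begin{equation}\label{area}
A(r)=\omega_{n-1}\Big(2\sinh\frac r2\Big)^{n-1}\Big(\cosh\frac r2\Big)^m ,
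\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere of $\R^n$. Means over spheres and balls commute with $\Delta$. The bottom of the $L^2$ spectrum of $L$ is
\begin{equation}\label{gap}
\rho^2=\frac{(n-1+m)^2}{16}\ge\frac{n^2}{64}.
\end{equation}
Finally, $M$ is of weak type $(1,1)$ on each $X$.

Up to isometry there are finitely many such spaces in each dimension. By the last fact and Marcinkiewicz interpolation, it is enough to prove the upper bounds for $n\ge n_0$, where $n_0$ is a large universal constant. By Fatou's lemma, we may also assume that $f\in C_c^\infty(X)$, $f\ge0$ and $f\not\equiv0$. We make these assumptions from now on, except in Subsection \ref{lower}.

Let $V(r)=\int_0^rA$, and set
\[
s=\ln V(r)\in\R,\qquad a(s)=\Big(\frac{V(r)}{A(r)}\Big)^2 .
\]
Thus $\partial_s=(V/A)\partial_r$.

\begin{lem}\label{La}
We have
\begin{equation}\label{aa}
0\le a'\le\frac2n\,a,\qquad |a''|\le\frac6n\,a,\qquad \frac{\min(r,1)}{2n}\le\frac{V(r)}{A(r)}\le\frac rn .
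\end{equation}
Moreover, $a$ is bounded, and it is integrable near $-\infty$.
\end{lem}

\begin{proof}
Put $h=A'/A=\frac{n-1}2\coth\frac r2+\frac m2\tanh\frac r2$. Since $m\le n-1$,
\[
0\le -h'=\frac{n-1}{4\sinh^2(r/2)}-\frac m{4\cosh^2(r/2)}\le\frac{h^2}{n-1}.
\]
Hence $(A/h)'=A(1-h'/h^2)$ lies between $A$ and $\frac n{n-1}A$, and so $V\le A/h\le\frac n{n-1}V$. Therefore
\[
\eta:=\partial_r(V/A)=1-hV/A\in[0,1/n].
\]
Now $a'=2\eta a$ and $\eta_s=-h'a-\eta(1-\eta)$. As $h^2a\le1$, we get $|\eta_s|\le\frac1{n-1}$. This gives the bound for $a''=(2\eta_s+4\eta^2)a$.

The bounds on $\eta$ show that $V/A$ is nondecreasing and at most $r/n$. For $r\le1$ we have $1+rh\le2n$, so $(rA)'\le 2nA$ and $rA\le2nV$. This proves \eqref{aa}. Lastly, $V/A\le1/h\le2/(n-1)$ and $a\,ds=(V/A)\,dr$.
\end{proof}

In particular,
\begin{equation}\label{slow}
a(\sigma)\le e^{2|s-\sigma|/n}a(s),\qquad\forall s,\sigma\in\R.
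\end{equation}

\subsection{The equation for the ball means}

Let $b(s,x)$ and $S(s,x)$ be the means of $f$ over the ball and the sphere with center $x$ and radius $r$. Differentiating $Vb=\int_{B(x,r)}f$ gives $S=b+b_s$. By the divergence theorem,
\[
\partial_rS=\frac1A\int_{B(x,r)}\Delta f=\frac VA\,\Delta b .
\]
Hence
\begin{equation}\label{wave}
b_{ss}+b_s=a\Delta b .
\end{equation}

We record some qualitative bounds, whose constants depend on $f$. Since $\Delta b$ is the ball mean of $\Delta f$, the norms $\|b(s)\|_2$ and $\|\Delta b(s)\|_2$ are $O(\min(1,e^{-s/2}))$. The same is then true of $\|\nabla b(s)\|_2$. As $s\to-\infty$, $b(s)\to f$ in $L^2$. From $b_s=\int_{-\infty}^se^{\sigma-s}a\Delta b\,d\sigma$ we get $\|b_s\|_2\le a(s)\|\Delta f\|_2$. Also, the inclusion $B(x',r)\subset B(x,r+d(x,x'))$ gives $|\nabla b|\le a^{-1/2}\|f\|_\infty$.

\section{An energy lemma}\label{S3}

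Set
\[
\kappa(s)=\tfrac18e^{-|s|/4},\qquad u=\kappa*b>0 .
\]
The function $e^sb$ is nondecreasing in $s$, so $u(s)\ge b(s)\int_0^\infty\kappa(\sigma)e^{-\sigma}d\sigma=b(s)/10$. Also $|\kappa'|=\kappa/4$. Thus
\begin{equation}\label{har}
b\le10u,\qquad |u_s|\le u/4 .
\end{equation}

Since $\kappa-16\kappa''=\delta_0$, we have $b=u-16u_{ss}$ and $au=\kappa*(au-16(au)_{ss})$. It follows that
\[
\kappa*(ab)-au=16\,\kappa*\big((au)_{ss}-au_{ss}\big)=32\,\kappa'*(a'u)-16\,\kappa*(a''u).
\]
Convolving \eqref{wave} with $\kappa$, we obtain
\begin{equation}\label{equ}
u_{ss}+u_s=\dv(a\nabla u+Z),\qquad Z=32\,\kappa'*(a'\nabla u)-16\,\kappa*(a''\nabla u).
\end{equation}
Here $Z_s=2\kappa*(a'\nabla u)-2a'\nabla u-16\kappa'*(a''\nabla u)$. So \eqref{aa} gives
\begin{equation}\label{gam}
\gamma:=a|\nabla u|+n|Z|+n|Z_s|\lesssim a|\nabla u|+\kappa*(a|\nabla u|).
\end{equation}

Both theorems rest on the following estimate.

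\begin{lem}\label{key}
Let $\psi\in C^1([0,\infty))$ be positive and bounded, with $|z\psi'(z)|\le\frac32\psi(z)$. Define $\Phi$ by $\Phi''=\psi$ and $\Phi(0)=\Phi'(0)=0$. Then, for $n\ge n_0$,
\[
\iint\psi(u)\Big(u_s^2+\frac{\gamma^2}a\Big)\lesssim\int_X\Phi(f).
\]
\end{lem}

\begin{proof}
Write $\psi,\psi'$ for $\psi(u),\psi'(u)$, and put
\[
E=\iint a\psi|\nabla u|^2,\qquad H=\iint\psi u_s^2 .
\]
By the end of Section \ref{S2}, the $H^1(X)$ norms of $u,u_s,u_{ss}$ are $O(\min(1,e^{-s/4}))$. Moreover $\|u_s\|_2+\|u_{ss}\|_2=O(a(s))$, and $u(s)\to f$ in $L^2$ as $s\to-\infty$. So $E$ and $H$ are finite, and the integrations by parts below are justified.

By \eqref{har},
\begin{equation}\label{psi}
|\partial_s\psi|=|\psi'u_s|\le\tfrac38\psi .
\end{equation}
Together with \eqref{slow}, this shows that $(\psi/a)^{1/2}$ changes between $s$ and $\sigma$ by a factor at most $e^{(3/16+1/n)|s-\sigma|}\le e^{7|s-\sigma|/32}$, provided $n\ge32$. The function $\kappa(s)e^{7|s|/32}$ is integrable. Hence \eqref{gam} and Young's inequality give
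\begin{equation}\label{gE}
\iint\psi\,\frac{\gamma^2}a\lesssim E,\qquad\text{and so}\qquad\iint\psi|\nabla u|\,(|Z|+|Z_s|)\lesssim\frac En .
\end{equation}

First multiply \eqref{equ} by $\Phi'(u)$ and integrate. The left side gives $-H-\int_X\Phi(f)$, and the right side gives $-E-\iint\psi\nabla u\cdot Z$. Thus
\begin{equation}\label{id1}
E\le\int_X\Phi(f)+H+\frac CnE .
\end{equation}

Next multiply \eqref{equ} by $\psi u_s$ and integrate. Since $\nabla(\psi u_s)=\partial_s(\psi\nabla u)$, integration by parts in $x$ and then in $s$ gives
\begin{align*}
H-\frac12\iint\psi'u_s^3&=-\iint\partial_s(\psi\nabla u)\cdot(a\nabla u+Z)\\
&=-\frac12\iint a\psi'u_s|\nabla u|^2+\frac12\iint a'\psi|\nabla u|^2+\iint\psi\nabla u\cdot Z_s .
\end{align*}
By \eqref{psi}, \eqref{aa} and \eqref{gE},
\[
\frac{13}{16}H\le\Big(\frac3{16}+\frac Cn\Big)E .
\]
For $n_0$ large this gives $H\le E/3$, and then \eqref{id1} gives $E\le2\int_X\Phi(f)$. We conclude by \eqref{gE}.
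\end{proof}

\section{Estimate for the long averages}\label{S4}

This section uses the Green function and the spectral gap in the manner of \cite{LL,Li}. Put
\[
M_0f(x)=\sup_{s\in\R}\frac1n\int_{s-n}^sb(\sigma,x)\,d\sigma,\qquad T(s)=\int_{-\infty}^sa=\int_0^r\frac VA .
\]

\begin{lem}
If $\mu\ge0$ and $\mu T(s)\le\frac12$, then
\begin{equation}\label{green}
\int_{-\infty}^sa(\sigma)b(\sigma,x)\,d\sigma\le2(\mu+L)^{-1}f(x).
\end{equation}
\end{lem}

\begin{proof}
Let $w=(\mu+L)^{-1}f\ge0$. Let $\bar w(t)$ be its mean over the sphere with center $x$ and radius $t$, and let $w^*=\max_{[0,r]}\bar w$. Then
\[
\bar w'(t)=\frac1{A(t)}\int_{B(x,t)}(\mu w-f).
\]
Integrating, we get for $0<t\le r$
\[
0\le\bar w(t)\le w(x)+\frac12w^*-\int_{-\infty}^{\ln V(t)}ab\,d\sigma .
\]
Dropping the last term shows that $w^*\le2w(x)$. Taking $t=r$ then gives \eqref{green}.
\end{proof}

\begin{pro}\label{P0}
The operators $M_0$ and $n^2L^{-1}$ have weak type $(1,1)$ norms at most $C$. For $1<p\le2$, their $L^p$ norms are at most $Cp'$.
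\end{pro}

\begin{proof}
Let $w=L^{-1}f$ and $\lambda>0$. Then
\[
\rho^2\lambda^2|\{w>\lambda\}|\le\rho^2\|\min(w,\lambda)\|_2^2\le\|\nabla\min(w,\lambda)\|_2^2=\int_Xf\min(w,\lambda)\le\lambda\|f\|_1 .
\]
Interpolation between $L^1$ and $L^2$ gives $\|e^{-tL}\|_{L^p\to L^p}\le e^{-2\rho^2t/p'}$, so $\|L^{-1}\|_{L^p\to L^p}\le p'/(2\rho^2)$. By \eqref{gap}, this proves the claims for $n^2L^{-1}$.

By \eqref{slow},
\[
\frac1n\int_{s-n}^sb\,d\sigma\le\frac{e^2}{na(s)}\int_{-\infty}^sab\,d\sigma .
\]
If $r\ge1$, then $a(s)\ge(2n)^{-2}$, and we use \eqref{green} with $\mu=0$. If $r\le1$, then $T(s)\le rV/A\le2na(s)$, and we use it with $\mu=1/(4na(s))$. This yields
\[
M_0f\lesssim nL^{-1}f+\sup_{\mu>0}\mu(\mu+L)^{-1}f\le nL^{-1}f+\sup_{t>0}\frac1t\int_0^te^{-\tau L}f\,d\tau .
\]
The semigroup $e^{-tL}$ is a contraction on $L^1$ and on $L^\infty$. By the Hopf-Dunford-Schwartz theorem \cite[VIII.7]{DS}, the last operator has weak type $(1,1)$ norm at most $C$ and $L^p$ norm at most $Cp'$.
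\end{proof}

\section{The case $p>1$}\label{S5}

Fix $1<p\le\frac32$ and $\theta>0$, and put
\[
P=p'\|f\|_p^p,\qquad U_0=u+\theta .
\]
The parameter $\theta$ only serves to keep the weights bounded, and no constant depends on it. For $\psi(z)=(z+\theta)^{p-2}$ we have $\Phi(z)\le p'z^p$. So Lemma \ref{key} gives
\begin{equation}\label{base}
\iint U_0^{p-2}\Big(u_s^2+\frac{\gamma^2}a\Big)\lesssim P .
\end{equation}

\subsection{Successive smoothings}

Let $K$ be the largest integer with $2^K\le n/32$. For $1\le k\le K$, define
\[
\kappa_k(s)=\frac1{\pi2^k\cosh(2^{-k}s)},\qquad\Gamma_k=\kappa_1*\dots*\kappa_k,\qquad U_k=\kappa_k*U_{k-1}=\Gamma_k*U_0 .
\]
These kernels are probability densities, and
\begin{equation}\label{ker}
|\kappa_k'|\le2^{-k}\kappa_k,\quad|\kappa_k''|\le4^{-k}\kappa_k,\quad|\Gamma_k'|\le2^{-k}\Gamma_k,\quad\int_\R\Gamma_k(s)e^{2^{-k-1}|s|}ds\lesssim1 .
\end{equation}
The last bound holds because $\int\kappa_j(s)e^{\tau s}ds=1/\cos(\pi2^{j-1}\tau)$ for $|\tau|<2^{-j}$, and $\prod_{i\ge2}\cos(\pi2^{-i})>0$.

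We shall use the following consequence of the Cauchy-Schwarz and Jensen inequalities. If $\Gamma$ is a probability density, $\omega\ge0$ and $G>0$, then
\begin{equation}\label{CS}
(\Gamma*G)^{p-2}\,|(\Gamma\omega)*Y|^2\le(\Gamma\omega^2)*(G^{p-2}|Y|^2).
\end{equation}
Indeed, $|(\Gamma\omega)*Y|^2$ is at most the right side times $\Gamma*G^{2-p}$, and $\Gamma*G^{2-p}\le(\Gamma*G)^{2-p}$.

\subsection{A second energy estimate}

\begin{pro}\label{P2}
For $0\le k\le K$,
\[
H_k:=\iint U_k^{p-2}(\partial_sU_k)^2\lesssim\Big(4^{-k}+\frac1n\Big)P .
\]
\end{pro}

\begin{proof}
The case $k=0$ is contained in \eqref{base}. Let $k\ge1$, and write $U=U_k$, $\Gamma=\Gamma_k$ and $\ell=2^k$.

{\it Step 1: the equation for $U$.} By \eqref{equ},
\begin{equation}\label{eqU}
U_{ss}+U_s=\dv W,\qquad W=\Gamma*(a\nabla u+Z).
\end{equation}
We have $W=a\nabla U+Y_0$ and $W_s=a\nabla U_s+Y_1$, where
\begin{align*}
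Y_0(s)&=\int\Gamma(s-\sigma)\big(a(\sigma)-a(s)\big)\nabla u(\sigma)\,d\sigma+\Gamma*Z(s),\\
Y_1(s)&=\int\Gamma'(s-\sigma)\big(a(\sigma)-a(s)\big)\nabla u(\sigma)\,d\sigma+\Gamma*Z_s(s).
\end{align*}
By \eqref{slow}, $|a(\sigma)-a(s)|\le\frac2n|s-\sigma|e^{2|s-\sigma|/n}a(\sigma)$. With $\omega(t)=(1+|t|/\ell)e^{2|t|/n}$, we therefore have
\[
|W|+\frac n\ell|Y_0|+n|Y_1|\lesssim(\Gamma\omega)*\gamma .
\]
Since $\ell\le n/32$, \eqref{ker} gives $\int\Gamma\omega^2e^{2|t|/n}dt\lesssim1$. So \eqref{CS}, \eqref{slow} and \eqref{base} imply
\begin{equation}\label{WY}
\iint\frac{U^{p-2}}a\Big(|W|^2+\frac{n^2}{\ell^2}|Y_0|^2+n^2|Y_1|^2\Big)\lesssim P .
\end{equation}

Put $y=U_s/U$. From $U=\kappa_k*U_{k-1}$ and \eqref{ker} we get $|y|\le1/\ell$ and $|U_{ss}|\le U/\ell^2$. We also get that $|U_s|$ and $\ell^2|U_{sss}|$ are at most $\kappa_k*|\partial_sU_{k-1}|$. By \eqref{CS},
\begin{equation}\label{third}
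\iint\big(U^{p-1}|y||U_{sss}|+U^{p-1}y^2|U_{ss}|\big)\le2\ell^{-2}H_{k-1}.
\end{equation}

Set
\[
\alpha=\nabla y,\qquad\beta=y\,\frac{\nabla U}U,\qquad D=\iint aU^p\big(|\alpha|^2+(p-1)|\beta|^2\big).
\]
This integral is finite, because $\theta\le U\le\theta+\|f\|_\infty$ and $a(|\nabla U|^2+|\nabla U_s|^2)$ is integrable. We have $\nabla U_s=U(\alpha+\beta)$ and
\[
\nabla(U^{p-1}y)=U^{p-1}\big(\alpha+(p-1)\beta\big),\qquad\nabla(U^{p-1}y^2)=U^{p-1}y\big(2\alpha+(p-1)\beta\big).
\]

{\it Step 2: bound for $H_k$ in terms of $D$.} Multiply \eqref{eqU} by $U^{p-1}y=U^{p-2}U_s$ and integrate. This gives
\[
H_k+\frac{2-p}2\iint U^py^3=-\iint U^{p-1}\big(\alpha+(p-1)\beta\big)\cdot W .
\]
The second term on the left is at most $H_k/4$ in absolute value. By \eqref{WY},
\begin{equation}\label{HD}
H_k\lesssim(DP)^{1/2}.
\end{equation}

{\it Step 3: bound for $D$.} Since $\|U_s\|_2\to0$ as $s\to\pm\infty$,
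\[
0=\iint\partial_s(U^{p-2}U_s^2)=\iint\big(2U^{p-1}y\,U_{ss}+(p-2)U^{p-1}y^2\,U_s\big).
\]
Substitute $U_{ss}=\dv W_s-U_{sss}$ in the first term and $U_s=\dv W-U_{ss}$ in the second, and integrate by parts in $x$. We obtain
\begin{align*}
\iint aU^pq(\alpha,\beta)={}&-\iint U^{p-1}\Big[2\big(\alpha+(p-1)\beta\big)\cdot Y_1+(p-2)\big(2\alpha+(p-1)\beta\big)\cdot yY_0\Big]\\
&-\iint U^{p-1}\big[2yU_{sss}+(p-2)y^2U_{ss}\big],
\end{align*}
where
\begin{align*}
q(\alpha,\beta)&=2\big(\alpha+(p-1)\beta\big)\cdot(\alpha+\beta)+(p-2)\big(2\alpha+(p-1)\beta\big)\cdot\beta\\
&=2|\alpha|^2+4(p-1)\,\alpha\cdot\beta+p(p-1)|\beta|^2 .
\end{align*}
We have $4(p-1)|\alpha||\beta|\le\frac32|\alpha|^2+\frac83(p-1)^2|\beta|^2$. As $p\le\frac32$, this gives $q\ge\frac16(|\alpha|^2+(p-1)|\beta|^2)$. Using $|y|\le1/\ell$, \eqref{WY} and \eqref{third}, we find
\[
D\lesssim\frac{(DP)^{1/2}}n+\frac{H_{k-1}}{\ell^2},\qquad\text{hence}\qquad D\lesssim\frac P{n^2}+4^{-k}H_{k-1}.
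\]

Inserting this in \eqref{HD}, we get
\[
H_k\le\frac{CP}n+C2^{-k}(PH_{k-1})^{1/2}\le\frac18H_{k-1}+C'\Big(4^{-k}+\frac1n\Big)P .
\]
The proposition follows by induction on $k$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{T1}}

Let $w_k=U_k^{p/2}$. By concavity, $\kappa_{k+1}*w_k\le w_{k+1}$. Also $|w_k(s)-w_k(\sigma)|\le|s-\sigma|^{1/2}\|\partial_sw_k\|_{L^2(ds)}$. Hence, at each point of $X$,
\[
\sup_sw_k\le\sup_sw_{k+1}+C2^{k/2}\|\partial_sw_k\|_{L^2(ds)}.
\]
Summing over $0\le k<K$ gives $\sup_sw_0\le\sup_sw_K+R_\theta$. By Proposition \ref{P2}, the remainder satisfies
\[
\|R_\theta\|_2\lesssim\sum_{k<K}(2^kH_k)^{1/2}\lesssim P^{1/2}\sum_{k<K}\big(2^{-k/2}+(2^k/n)^{1/2}\big)\lesssim P^{1/2}.
\]

The function $\tilde U=U_K-\theta=\Gamma_K*\kappa*b$ satisfies $|\tilde U_s|\le2^{-K}\tilde U\le\frac{64}n\tilde U$. Therefore
\[
\tilde U(s)\lesssim\frac1n\int_{s-n}^s\tilde U\,d\sigma\le M_0f,
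\]
where the last inequality holds because $\Gamma_K*\kappa$ is a probability density. With \eqref{har}, we obtain
\[
(Mf)^{p/2}\lesssim(M_0f)^{p/2}+\theta^{p/2}+R_\theta .
\]
Let $\theta\to0$ along a sequence. Fatou's lemma and Proposition \ref{P0} give
\[
\|Mf\|_p^p\lesssim\|M_0f\|_p^p+p'\|f\|_p^p\lesssim(p')^p\|f\|_p^p .
\]
This is the upper bound for $p\le\frac32$. Interpolation with $L^\infty$ gives it for $p>\frac32$. \qed

\subsection{Proof of the lower bound in Theorem \ref{T1}}\label{lower}

Here $n\ge2$ is arbitrary. Given $\varphi\in C_c(\R^n)$, test $M$ on the function $\varphi(\cdot/\delta)$ in normal coordinates, and let $\delta\to0$. The rescaled metrics converge locally uniformly to the Euclidean one. So Fatou's lemma gives $\|M\|_{L^p\to L^p}\ge\|M_{\R^n}\|_{L^p\to L^p}$.

Let $\Omega_n$ be the volume of the unit ball of $\R^n$. The first coordinate of a uniformly distributed point of the ball of radius $r$ has density
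\[
\frac{\Omega_{n-1}}{r\,\Omega_n}\Big(1-\frac{t^2}{r^2}\Big)^{\frac{n-1}2}\gtrsim\frac{\sqrt n}r,\qquad|t|\le\frac r{\sqrt n}.
\]
Test $M_{\R^n}$ on $\varphi(x_1)\mathbf 1_{\{|x'|<R\}}$, using only radii $r\le r_0$. Letting $R\to\infty$ and then $r_0\to\infty$, we get $\|M_{\R^n}\|_{L^p\to L^p}\gtrsim\|M_\R\|_{L^p\to L^p}$.

Finally, $M_\R\mathbf 1_{[0,1]}$ equals $1$ on $(0,1)$ and is at least $1/(2t)$ at $t\ge1$. Hence
\[
\|M_\R\|_{L^p\to L^p}\ge\max\Big(1,\tfrac12(p-1)^{-1/p}\Big)\gtrsim p'. \qquad\qed
\]

\section{The case $p=1$}\label{S6}

For an interval $I\subset\R$ and a function $G(s,x)$, let $G_I(x)$ be the mean of $G(\cdot,x)$ over $I$. In this section $K$ is any integer with $2\le2^K\le2n$, and $J(s)$ is the dyadic interval of length $2^K$ containing $s$.

\subsection{Estimate for the oscillation}

\begin{pro}\label{P1}
We have
\[
\big|\{x;\ u(s,x)>2\text{ and }u_{J(s)}(x)\le\tfrac14\text{ for some }s\in\R\}\big|\lesssim K\|f\|_1 .
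\]
\end{pro}

\begin{proof}
{\it Step 1: truncation.} Let $\Theta(z)=z/(1+z)$ and $v=\Theta(u)$. By \eqref{equ},
\begin{equation}\label{eqv}
v_s=\dv F+g-v_{ss},
\end{equation}
where
\[
F=\Theta'(u)(a\nabla u+Z),\qquad g=\Theta''(u)\big(u_s^2-\nabla u\cdot(a\nabla u+Z)\big).
\]
For fixed $s$, all terms of \eqref{eqv} belong to $L^2(X)$, since $\nabla u(s)$ is bounded. Take $\psi(z)=(1+z)^{-3/2}$. Then $\Phi(z)\le2z$ and $(\Theta')^2+|\Theta''|\le3\psi$. So Lemma \ref{key} gives
\begin{equation}\label{env}
\iint\Big(a|\nabla v|^2+v_s^2+\frac{|F|^2}a+|g|\Big)\lesssim\|f\|_1 .
\end{equation}

{\it Step 2: dyadic differences.} Let $\mathcal D$ be the family of dyadic intervals $I$ with $2\le|I|\le2^K$. For $I\in\mathcal D$ with left and right halves $I^-$ and $I^+$, put
\[
d_I=v_{I^+}-v_{I^-}=\int\tau_Iv_s\,ds .
\]
Here $\tau_I$ is the tent function supported on $I$ and equal to $1$ at its midpoint.

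Suppose that $u(s,x)>2$ and $u_{J(s)}(x)\le\frac14$. Let $I_0$ be the dyadic interval of length $1$ containing $s$. By \eqref{har}, $u(\cdot,x)>1$ on $I_0$. Hence $v_{I_0}(x)>\frac12$, while $v_{J(s)}(x)\le\frac14$. Telescoping gives
\begin{equation}\label{chain}
\sum_{I\in\mathcal D,\ I\ni s}|d_I(x)|>\frac12,
\end{equation}
and this sum has $K$ terms.

We shall decompose $d_I=d_I'+d_I''$ so that
\begin{equation}\label{split}
\sum_{I\in\mathcal D}\|d_I'\|_1\lesssim K\|f\|_1,\qquad\sum_{I\in\mathcal D}\|d_I''\|_2^2\lesssim\|f\|_1 .
\end{equation}
This is enough. Indeed, \eqref{chain} forces either $\sum_I|d_I'(x)|>\frac14$ or $\sum_I|d_I''(x)|^2>\frac1{16K}$, and Chebyshev's inequality applies in both cases.

{\it Step 3: the decomposition.} Let $J$ be a dyadic interval of length $2^K$, and let $a_J^-=\inf_Ja$. By \eqref{slow}, $a_J^-\le a\le e^4a_J^-$ on $J$. For $I\in\mathcal D$ with $I\subset J$, set
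\[
t_I=a_J^-|I|,\qquad R_I=(1+t_IL)^{-1}.
\]
By \eqref{eqv},
\[
d_I=R_I\!\int\tau_Ig\,ds+(1-R_I)d_I+R_I\!\int\tau_I'v_s\,ds+R_I\!\int\tau_I\dv F\,ds .
\]
Let $d_I'$ be the first term on the right, and $d_I''$ the sum of the other three. The operator $R_I$ is a contraction on $L^1$, and each $s$ lies in $K$ intervals of $\mathcal D$. So \eqref{env} gives the first bound in \eqref{split}.

We estimate the three terms of $d_I''$ in turn. The spectral theorem gives $\|(1-R_I)d_I\|_2^2\le t_I\|\nabla d_I\|_2^2$. By Bessel's inequality for the Haar system,
\[
\sum_{I\subset J}\|(1-R_I)d_I\|_2^2\le a_J^-\sum_{I\subset J}|I|\,\|\nabla d_I\|_2^2\le4\int_Ja\|\nabla v\|_2^2\,ds .
\]
Next, $\int|\tau_I'|^2=4/|I|$, and therefore
\[
\sum_{I\subset J}\Big\|R_I\!\int\tau_I'v_s\,ds\Big\|_2^2\le\sum_{I\subset J}\frac4{|I|}\int_I\|v_s\|_2^2\,ds\le4\int_J\|v_s\|_2^2\,ds .
\]
For the last term, note that $\|L^{-1/2}\dv F\|_2\le\|F\|_2$ by duality, and that $\sum_{k\in\mathbb Z}2^k\lambda(1+2^k\lambda)^{-2}\lesssim1$ for all $\lambda>0$. The Cauchy-Schwarz inequality and the spectral theorem then give
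\begin{align*}
\sum_{I\subset J}\Big\|R_I\!\int\tau_I\dv F\,ds\Big\|_2^2&\le\int_J\sum_{k=1}^K2^k\big\|(1+2^ka_J^-L)^{-1}\dv F\big\|_2^2\,ds\\
&\lesssim\int_J\frac{\|F\|_2^2}a\,ds .
\end{align*}
Summing over $J$ and using \eqref{env}, we get the second bound in \eqref{split}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By homogeneity, it is enough to estimate the sets where the maximal function exceeds $20$. By \eqref{har}, $b(s,x)>20$ implies $u(s,x)>2$.

To prove \eqref{w1}, choose $K$ with $n\le2^K<2n$. The mean of $b$ over any interval of length $2^K$ is at most $2M_0f$, so the same is true for $u=\kappa*b$. Propositions \ref{P1} and \ref{P0} give
\[
|\{Mf>20\}|\le CK\|f\|_1+|\{M_0f>\tfrac18\}|\lesssim\ln n\,\|f\|_1 .
\]

If $\epsilon\le n^{-1/2}$, then \eqref{w2} follows from \eqref{w1}. Otherwise choose $K$ with $\epsilon^{-2}<2^K\le2\epsilon^{-2}$, so that $2\le2^K\le2n$. Let $s\ge\ln V(\epsilon)$. By \eqref{aa}, $a(s)\ge\epsilon^2/(4n^2)$. Using \eqref{slow}, and then \eqref{green} with $\mu=0$, we obtain
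\[
u_{J(s)}\lesssim\frac1{2^Ka(s)}\int_\R au\,d\sigma\lesssim n^2\int_\R ab\,d\sigma\le2n^2L^{-1}f .
\]
Propositions \ref{P1} and \ref{P0} now give
\[
|\{M^\epsilon f>20\}|\le CK\|f\|_1+|\{n^2L^{-1}f>c\}|\lesssim\ln(2/\epsilon)\,\|f\|_1 .
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ADY} J.-Ph. Anker, E. Damek, C. Yacoub, Spherical analysis on harmonic $AN$ groups, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 23 (1996), 643--679.

\bibitem{CW} V. Ciccone, B. Wr\'obel, High-dimensional limits and extremizers for maximal functions associated with log-concave densities, arXiv:2607.06041.

\bibitem{CS} J.-L. Clerc, E. M. Stein, $L^p$-multipliers for noncompact symmetric spaces, Proc. Nat. Acad. Sci. U.S.A. 71 (1974), 3911--3912.

\bibitem{DR} E. Damek, F. Ricci, Harmonic analysis on solvable extensions of H-type groups, J. Geom. Anal. 2 (1992), 213--248.

\bibitem{DS} N. Dunford, J. T. Schwartz, Linear Operators, Part I, Interscience, New York, 1958.

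\bibitem{LD} The Lebesgue differentiation theorem in infinite dimensions, preprint, arXiv:2612.15441.

\bibitem{Li} H.-Q. Li, Centered Hardy-Littlewood maximal function on hyperbolic spaces, $p>1$, arXiv:1304.3261.

\bibitem{LL} H.-Q. Li, N. Lohou\'e, Fonction maximale centr\'ee de Hardy-Littlewood sur les espaces hyperboliques, Ark. Mat. 50 (2012), 359--378.

\bibitem{SpSt} D. Spector, C. B. Stockdale, The weak-type $(1,1)$ bound for the Hardy-Littlewood maximal function is $O(\sqrt n\log n)$, arXiv:2609.05377.

\bibitem{S82} E. M. Stein, The development of square functions in the work of A. Zygmund, Bull. Amer. Math. Soc. 7 (1982), 359--376.

\bibitem{SS} E. M. Stein, J.-O. Str\"omberg, Behavior of maximal functions in $\R^n$ for large $n$, Ark. Mat. 21 (1983), 259--269.

\bibitem{St} J.-O. Str\"omberg, Weak type $L^1$ estimates for maximal functions on non-compact symmetric spaces, Ann. of Math. 114 (1981), 115--126.

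\end{thebibliography}

\end{document}
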